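\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
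\newcommand{\Ah}{\widehat{A}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{Analytic Normality of Absolute Integral Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Noetherian local domain of residue characteristic $p>0$. We prove that the $I$-adic completion of the absolute integral closure $R^+$ is an integrally closed domain for every proper ideal $I$ containing a power of $p$. For the $p$-adic completion in mixed characteristic, this answers a question of Heitmann and Ma. As an application, if $R$ has mixed characteristic and the $p$-adic completion of a normal integral extension domain of $R$ is perfectoid, then that completion and its tilt are normal domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be an excellent local domain with fraction field $K$. The \emph{absolute integral closure} $R^+$ is the integral closure of $R$ in an algebraic closure $\Kb$ of $K$. A domain is \emph{normal} if it is integrally closed in its fraction field. A domain $B$ is \emph{completely integrally closed} if it contains every $u\in\Frac(B)$ for which there exists $0\neq g\in B$ with $gu^k\in B$ for all $k\geq 1$. The second property implies the first, and the two coincide for Noetherian domains.

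By a theorem going back to Zariski, the completion of an excellent normal local domain is a normal domain. The ring $R^+$ is normal, but it is far from Noetherian. Its completions play a central role in mixed characteristic commutative algebra, and the following theorem collects the known results closest to ours.

\begin{theorem}\label{known}
Let $(R,\fm)$ be a complete Noetherian local domain of mixed characteristic $(0,p)$ and $\widehat{R^+}$ the $p$-adic completion of $R^+$.
\begin{enumerate}
\item \cite{BhattCM}: The perfectoid ring $\widehat{R^+}$ is a balanced big Cohen--Macaulay $R$-algebra.
\item\label{known domain} \cite{HeitmannDomain}: Both $\widehat{R^+}$ and the $\fm$-adic completion of $R^+$ are domains.
\item\label{known HM} \cite[Theorem~A]{HM}: The ring $\widehat{R^+}$ is completely integrally closed in $\widehat{R^+}\otimes_{R^+}\Kb$. It is completely integrally closed in its fraction field if and only if $\dim(R)=1$.
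\item\label{known KS} \cite[Proposition~A.6]{Andreatta}, \cite[Proposition~3.5]{KS}: Let $R=W(k)[[x_2,\ldots,x_d]]$ with $k$ perfect, and let $R_\infty$ be obtained by adjoining compatible $p$-power roots of $p,x_2,\ldots,x_d$. The $p$-adic completion of $R_\infty$ and its tilt are normal domains.
\end{enumerate}
\end{theorem}

In \cite{HM}, Heitmann and Ma ask whether $\widehat{R^+}$ is integrally closed, and whether it is completely integrally closed. Part (\ref{known HM}) answers the second question negatively. Toward the first, their results treat fractions $f/g$ for which $\widehat{R^+}/g$ is $p$-adically separated \cite[Theorem~B]{HM}, and they show that other denominators exist whenever $\dim(R)\geq2$. We answer the first question positively, in a form that also covers $\fm$-adic completions and prime characteristic.

\begin{maintheorem}[Analytic Normality of $R^+$]\label{MT1}
Let $R$ be an excellent henselian local domain of residue characteristic $p>0$, for example a complete one. If $I\subsetneq R$ is an ideal with $p\in\sqrt I$, then the $I$-adic completion of $R^+$ is a normal domain.
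\end{maintheorem}

\begin{remark}
By Theorem~\ref{known} (\ref{known HM}), ``normal'' cannot be replaced by ``completely integrally closed.'' We make no claim about rings containing $\mathbb Q$, where the vanishing theorem we use (Theorem~\ref{vanishing}) has no analogue.
\end{remark}

Suppose that a fraction $u$ is integral over the completion. Approximating its equation gives monic polynomials that split over $R^+$, and one might hope that their roots converge to $u$. In dimension at least two, however, roots do not depend continuously on coefficients. Over $\mathbb Z_p[[x]]$ with $p$ odd, no root of $X^2-x-p^N$ is congruent modulo $p$ to a root of $X^2-x$, whatever the value of $N$. At each valuation $u$ is close to some approximate root, but that root varies with the valuation. Our second main theorem assembles these local approximations into one element of $R^+$, with a loss that depends only on the degree and on the number of generators of $I$.

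\begin{maintheorem}[Uniform Approximation Theorem]\label{MT2}
Let $R$ and $I$ be as in Main Theorem~\ref{MT1}, with $I\neq0$ generated by $r$ elements, and let $\Ah$ be the $I$-adic completion of $R^+$. Let $\Ah\subseteq B\subseteq\Frac(\Ah)$ be a ring and $0\neq g\in\Ah$ an element with $gB\subseteq \Ah$. Suppose that $u\in B$, that $F\in R^+[X]$ is monic of degree $d\geq1$, and that
\[
F(u)\in I^{2d^2rn}B
\]
for some $n\geq 1$. Then there exists $a\in R^+$ such that
\[
w(u-a)\geq n\,w(I)
\]
for every extension $w$ to $\Kb$ of a Rees valuation of $I$ with $w(g)<\infty$.
\end{maintheorem}

Here $w$ is extended to $\Ah$ by continuity. The proof rests on the Izumi--Rees Theorem, in a form that compares valuations with different centers. We obtain this form from Rees' multiplicity formula and semi-continuity of multiplicity, as in \cite{HKV,Polstra}, and we apply it twice. Applied to a finite extension of $R$, it shows that $u$ varies continuously under the Galois group at valuations centered on $\fm$. Applied to the local rings of a normalized blowup, it shows that the roots nearest to $u$ patch along the exceptional divisor. A vanishing theorem of Bhatt then lifts the patched section to $R^+$.

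Main Theorem~\ref{MT2} needs only an approximate equation, and so it can be transported through tilting. Combined with descent, it extends Theorem~\ref{known} (\ref{known KS}) from one tower over a regular ring to all normal integral extensions with perfectoid completion.

\begin{maintheorem}[Normality of Perfectoid Completions]\label{MT3}
Let $R$ be an excellent henselian local domain of mixed characteristic $(0,p)$ and $R\subseteq A_0\subseteq R^+$ a normal domain whose $p$-adic completion $P$ is perfectoid. Then $P$ and its tilt $P^\flat$ are normal domains.
\end{maintheorem}

Besides $R^+$, this applies to Faltings' ring $R_{\infty,p}$, the integral closure of $R_\infty$ in the maximal \'etale extension of $R_\infty[1/p]$; see \cite[Theorem~3.2]{KS}.

Section~\ref{S2} sets up the valuations we use and records consequences of the Izumi--Rees Theorem and of Bhatt's theorem. Section~\ref{S3} extends the Izumi--Rees comparison to the completion of $R^+$ and to its fraction field. Main Theorems~\ref{MT2} and~\ref{MT1} are proven in Section~\ref{S4}, and Main Theorem~\ref{MT3} is deduced in Section~\ref{S5}.

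\section{Valuations, Multiplicity, and Sections on Blowups}\label{S2}

Main Theorem~\ref{MT1} is trivial if $I=0$. From now on $(R,\fm)$ is an excellent henselian local domain of residue characteristic $p>0$, and $I=(x_1,\ldots,x_r)$ is a nonzero proper ideal with $p\in\sqrt I$. Passing to the normalization of $R$ changes neither $R^+$, nor its $I$-adic topology, nor the Rees valuations of $I$. We therefore assume that $R$ is normal.

Write $A=R^+$ and $\Ah=\varprojlim A/I^nA$. The ring $\Ah$ is $I$-adically complete and $\Ah/I^n\Ah=A/I^nA$, \cite[Tag~05GG]{Stacks}. If $h\in\Ah$, then $h_n$ denotes any element of $A$ congruent to $h$ modulo $I^n\Ah$.

A \emph{level} is a finite extension $L$ of $K$ inside $\Kb$. Let $S_L$ be the integral closure of $R$ in $L$ and $G_L=\Aut(\Kb/L)$. The ring $S_L$ is an excellent normal domain, finite over $R$, and it is \emph{local} because $R$ is henselian. The group $G_L$ acts on $A$ and on $\Ah$.

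\subsection{Valuations on the Completion}
A real valuation $v$ of a level, or of $\Kb$, is \emph{admissible} if it is nonnegative on $R$ and $v(I)=1$. An admissible valuation of a level is \emph{divisorial} if its valuation ring is a discrete valuation ring essentially of finite type over $R$. By excellence, the extensions of a divisorial valuation to larger levels are divisorial.

If $v$ is an admissible valuation of $L$, let $\cV(v)$ be the set of its extensions to $\Kb$. The group $G_L$ acts transitively on $\cV(v)$ by $w\mapsto w\circ\sigma$. We give $\cV(v)$ the profinite topology. A basis consists of the sets $\cV(v')$, where $v'$ extends $v$ to a larger level. For $t\in\Kb$, the function $w\mapsto w(t)$ is locally constant on $\cV(v)$.

An admissible valuation $w$ of $\Kb$ extends to a semivaluation $w:\Ah\to[0,\infty]$ by $w(h)=\lim_n w(h_n)$, and
\begin{equation}\label{trunc}
\min\{w(h),n\}=\min\{w(h_n),n\}.
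\end{equation}
For $g\in\Ah$, we call $w$ \emph{$g$-finite} if $w(g)<\infty$. By (\ref{trunc}), the $g$-finite valuations form an open subset of $\cV(v)$ on which $w(g)$ is locally constant. This subset can be proper even if $g\neq0$; see \cite[Section~4]{HM}.

\subsection{Models and Rees Valuations}\label{models}
A \emph{model} at level $L$ is a normal integral scheme $Y$, projective and birational over $\Spec(S_L)$. Its closed points lie over the closed point of $\Spec(S_L)$. Let $Y_{L'}$ be the normalization of $Y$ in a level $L'\supseteq L$, and $Y^+$ its normalization in $\Kb$.

The group $G_L$ is transitive on each fiber of $Y^+\to Y$. Consequently, if an admissible valuation $v$ of $L$ has center $y\in Y$ and $y'\in Y_{L'}$ lies over $y$, then some extension of $v$ to $L'$ has center $y'$.

Suppose that $I\cO_Y$ is invertible. By an \emph{exceptional component} of $Y$ we mean an irreducible component $E$ of $V(I\cO_Y)$. It determines a divisorial valuation $v_E$. The exceptional components of $Y_{L'}$ map onto those of $Y$, and those over $E$ correspond to the extensions of $v_E$ to $L'$.

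For the normalized blowup of $I$ in $R$, the $v_E$ are the Rees valuations of $I$, up to scaling. Let $\cR$ be the union of the finitely many sets $\cV(v_E)$ arising from this model. Any model $Y$ at level $L$ with $I\cO_Y$ invertible dominates the normalized blowup of $IS_L$. Hence every $w\in\cR$ restricts to $v_E$ for some exceptional component $E$ of $Y$.

For $a\in S_L$, the valuative criteria for integral closure, \cite[Theorem~6.8.3 and Chapter~10]{SH}, show that the following are equivalent:
\begin{itemize}
\item $a\in\overline{I^nS_L}$;
\item $w(a)\geq n$ for all $w\in\cR$;
\item $w(a)\geq n$ for all admissible valuations $w$ of $\Kb$ that are positive on $\fm$.
\end{itemize}

\subsection{Multiplicity and the Izumi--Rees Theorem}
Let $e(-)$ denote Hilbert--Samuel multiplicity. In a local ring $(T,\fn)$, put $\ord(a)=\sup\{j\mid a\in\fn^j\}$.

\begin{theorem}\label{izumi}
Let $(T,\fn)$ be an excellent normal local domain that is not a field. Below, $a$ ranges over the nonzero elements of $\fn$.
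\begin{enumerate}
\item\label{degree} \cite{ReesDegree}, \cite[Theorem~2.8]{Polstra}: There are positive integers $d_\nu$, indexed by the Rees valuations $\nu$ of $\fn$, with $e(T/aT)=\sum_\nu d_\nu\,\nu(a)$ for all $a$.
\item\label{IR} \cite{Izumi,ReesIzumi,HublSwanson}: If $\nu,\nu'$ are divisorial valuations centered on $\fn$, then there is a constant $C$ with $\nu(a)\leq C\nu'(a)$ for all $a$.
\item\label{multord} \cite[Proposition~2.13]{Polstra}: There is a constant $C$ with $e(T/aT)\leq C\ord(a)$ for all $a$.
\item\label{semi} \cite[(40.1)]{Nagata}: If $\fq$ is a prime containing $a$, then $e(T_\fq/aT_\fq)\leq e(T/aT)$.
\end{enumerate}
\end{theorem}

The next lemma gives an estimate on all of $T^+$ with one constant. This is possible because its hypothesis concerns every extension of $v$. Coefficients of minimal polynomials are used in a similar way in \cite[Section~2]{HM}.

\begin{lemma}\label{compare}
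Let $(T,\fn)$ be a local ring of a model at level $L$, for example $T=S_L$, and let $T^+$ be its integral closure in $\Kb$. Let $v,v'$ be admissible valuations of $L$ that are nonnegative on $T$. Assume that $v$ is divisorial and that $v'(\fn)>0$. Then there exists $0<c\leq1$ such that, for all $a\in T^+$ and $\lambda\geq0$,
\[
w(a)\geq\lambda\ \text{ for all }w\in\cV(v)\quad\Longrightarrow\quad w'(a)\geq c\lambda\ \text{ for all }w'\in\cV(v').
\]
\end{lemma}

\begin{proof}
Let $\fq$ be the center of $v$ on $T$ and $\nu$ a Rees valuation of $\fq T_\fq$. Apply Theorem~\ref{izumi} (\ref{IR}) and (\ref{degree}) to $T_\fq$, and then (\ref{semi}) and (\ref{multord}) to $T$. We obtain constants $C_1,C_2$ such that, for all $0\neq b\in\fq$,
\[
v(b)\leq C_1\nu(b)\leq C_1e(T_\fq/bT_\fq)\leq C_1e(T/bT)\leq C_2\ord(b)\leq\frac{C_2}{v'(\fn)}\,v'(b).
\]
Since $v$ vanishes on $T\setminus\fq$, there exists $0<c\leq1$ with $v'\geq cv$ on $T$.

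Let $X^m+b_1X^{m-1}+\cdots+b_m$ be the minimal polynomial of $a$ over $L$. Its coefficients lie in $T$, and its roots are the elements $\sigma(a)$ with $\sigma\in G_L$. If $w\in\cV(v)$, then $w(\sigma(a))=(w\circ\sigma)(a)\geq\lambda$. Thus $v(b_j)\geq j\lambda$, and so $v'(b_j)\geq jc\lambda$, for all $j$. If $w'(a)<c\lambda$, then $a^m$ would have strictly smaller value than every other term of the equation satisfied by $a$, which is impossible.
\end{proof}

\subsection{Lifting Sections from Blowups}

\begin{theorem}[Bhatt]\label{vanishing}
Let $Y$ be a model. If $R$ has characteristic $p$, then $A\to R\Gamma(Y^+,\cO_{Y^+})$ is an isomorphism. If $R$ has mixed characteristic, then $A/pA\to R\Gamma(Y^+,\cO_{Y^+}/p)$ is an isomorphism.
\end{theorem}

These statements are \cite[Theorem~1.5]{BhattSplinters} and \cite[Theorem~1.11]{BhattCM}, respectively, after passing to the direct limit over the finite covers $Y_{L'}$. The following lemma combines them with the exact complex used by Lipman and Teissier \cite{LT}; compare \cite{MMRS}.

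\begin{lemma}\label{lifting}
Let $Y$ be a model at level $L$ with $I\cO_Y$ invertible, and let $n\geq1$. There is an $S_L$-linear map
\[
\tau:H^0(Y,\cO_Y/I^{rn}\cO_Y)\longrightarrow A/I^nA
\]
that is compatible with the natural maps of both modules from $S_L$, and with their natural maps to $H^0(Y^+,\cO_{Y^+}/I^n\cO_{Y^+})$.
\end{lemma}

\begin{proof}
Let $\underline z=x_1^n,\ldots,x_r^n$. The ideal $I\cO_Y$ is locally generated by one of the $x_i$, so $\underline z$ generates the invertible ideal $\cJ=I^n\cO_Y$. Let $\cK$ be the Koszul complex of $\underline z$ on $\cO_Y$, placed in degrees $-r,\ldots,0$. Let $\cS\subseteq\cK$ be the subcomplex with $\cS^{-j}=\cJ^{r-j}\cK^{-j}$. It is the Koszul complex of the surjection $(\cJ^{-1})^{\oplus r}\to\cO_Y$ twisted by $\cJ^r$, and hence it is exact. Therefore $\cK\to\cK/\cS$ is a quasi-isomorphism. The inclusion of the degree $0$ term is a map of complexes $\cO_Y/\cJ^r\to\cK/\cS$.

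By Theorem~\ref{vanishing}, $p$ acts invertibly on the cone $Q$ of $A\to R\Gamma(Y^+,\cO_{Y^+})$. The cohomology of $\Kos(\underline z;Q)$ is killed by $(\underline z)$, hence by a power of $p$, and so it vanishes. It follows that $\mathbb H^0(Y^+,\Kos(\underline z;\cO_{Y^+}))=A/(\underline z)A$. Let $\tau$ be the composition
\[
H^0(Y,\cO_Y/\cJ^r)\to\mathbb H^0(Y,\cK/\cS)\cong\mathbb H^0(Y,\cK)\to A/(\underline z)A\to A/I^nA.
\]
The first compatibility holds because the maps $\cO_Y\to\cO_Y/\cJ^r\to\cK/\cS$ and $\cO_Y\to\cK\to\cK/\cS$ agree. The second holds because the augmentation $\cK\to\cO_Y/\cJ$ factors through $\cK/\cS$, and restricts to the natural projection on $\cO_Y/\cJ^r$.
\end{proof}

An element of $\overline{I^{rn}S_L}$ gives the zero section of $\cO_Y/I^{rn}\cO_Y$. We thus recover a case of the Brian\c con--Skoda Theorem for $R^+$, \cite{HH,HeitmannPlus,RS}.

\begin{corollary}\label{BS}
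For every level $L$ and every $n\geq1$, $\overline{I^{rn}S_L}\subseteq I^nA$.
\end{corollary}

\section{The Izumi--Rees Theorem in the Completion}\label{S3}

\subsection{An Identity Theorem}

\begin{theorem}\label{identity}
Let $0\neq g\in\Ah$ and let $v$ be a divisorial valuation of a level. Then the $g$-finite valuations form a dense open subset of $\cV(v)$.
\end{theorem}

\begin{proof}
Suppose not. After enlarging the level $L$ and replacing $v$ by an extension, we may assume that $w(g)=\infty$ for all $w\in\cV(v)$. Then $w(g_n)\geq n$ for all such $w$ and all $n$.

Let $w'$ be an admissible valuation of $\Kb$ that is positive on $\fm$. Its restriction to $L$ is positive on the maximal ideal of $S_L$. Lemma~\ref{compare}, with $T=S_L$, provides $0<c\leq 1$ such that $w'(g_n)\geq cn$ for all $n$. Therefore $w'(g)=\infty$, and (\ref{trunc}) improves the estimate to $w'(g_n)\geq n$.

Since this holds for every such $w'$, we have $g_n\in\overline{I^nS_{L'}}$ for any level $L'$ containing $g_n$. Corollary~\ref{BS} gives $g_{rn}\in I^nA$. Hence $g\in I^n\Ah$ for all $n$, and $g=0$, a contradiction.
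\end{proof}

Two dense open subsets of $\cV(v)$ intersect, so a product of nonzero elements of $\Ah$ has finite value at some $w$. This reproves Heitmann's Theorem~\ref{known} (\ref{known domain}) in the generality we need.

\begin{corollary}\label{domain}
The ring $\Ah$ is a domain containing $A$.
\end{corollary}

\subsection{Almost Integral Elements}
Let $\Omega=\Frac(\Ah)$. It contains $\Kb$, and $G_K$ acts on it. An admissible valuation $w$ of $\Kb$ extends to the localization of $\Ah$ at the prime $\{h\mid w(h)=\infty\}$. This subring of $\Omega$ contains $\Kb$, and it contains $1/g$ if $w$ is $g$-finite. For a subring $T\subseteq\Kb$, let $T[\Ah]$ be the subring of $\Omega$ generated by $T$ and $\Ah$.

\begin{proposition}\label{transfer}
Let $T,v,v',c$ be as in Lemma~\ref{compare}. Let $0\neq g\in\Ah$, $0\neq\rho\in T$, and $\varphi\in\Omega$ satisfy $\rho g\varphi^k\in T[\Ah]$ for all $k\geq1$. If $\lambda\geq0$ and $w(\varphi)\geq\lambda$ for all $g$-finite $w\in\cV(v)$, then $w'(\varphi)\geq c\lambda$ for all $g$-finite $w'\in\cV(v')$.
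\end{proposition}

\begin{proof}
Fix $k$ and an integer $n\geq k\lambda$. Write $\rho g\varphi^k$ as a $T$-linear combination of elements of $\Ah$ and approximate each of these modulo $I^n\Ah$. This produces $a\in T^+$ with
\[
w(\rho g\varphi^k-a)\geq n\quad\text{for all }w\in\cV(v)\cup\cV(v').
\]
Then $w(a)\geq k\lambda$ for all $g$-finite $w\in\cV(v)$. These valuations are dense by Theorem~\ref{identity}, and $w(a)$ is locally constant, so the inequality holds on all of $\cV(v)$. By Lemma~\ref{compare}, $w'(a)\geq ck\lambda$ on $\cV(v')$. Therefore, for $g$-finite $w'\in\cV(v')$,
\[
w'(\rho g)+k\,w'(\varphi)\geq ck\lambda.
\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{proposition}[Galois Continuity]\label{continuity}
Let $0\neq g\in\Ah$ and $u\in\Omega$ satisfy $gu^k\in\Ah$ for all $k\geq 1$. Let $v$ be a divisorial valuation of a level $L$ that is positive on $\fm$, and let $\lambda>0$. Then there is a level $L'\supseteq L$ with the following property. If $w_1,w_2\in\cV(v)$ are $g$-finite and agree on $L'$, then for all $t\in L'$,
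\[
\min\{w_1(u-t),\lambda\}=\min\{w_2(u-t),\lambda\}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{identity}, there is an extension $v_0$ of $v$ to a level $L_0$ such that $w(g)$ has a constant finite value $\gamma$ on $\cV(v_0)$. Apply Lemma~\ref{compare} to $T=S_{L_0}$, to $v_0$, and to each of the finitely many extensions $v'$ of $v$ to $L_0$. Let $c$ be the least of the resulting constants. Choose an integer $N$ with $c(N-2\gamma)\geq\lambda$. Put $f=gu$, and let $L'\supseteq L_0$ be a level containing $f_N$ and $g_N$.

Let $\sigma\in G_{L'}$. Then $\sigma(f)\equiv f$ and $\sigma(g)\equiv g$ modulo $I^N\Ah$. In particular, $w(\sigma(g))=\gamma$ for $w\in\cV(v_0)$. The element
\[
\varphi=\sigma(u)-u=\frac{g\sigma(f)-f\sigma(g)}{g\sigma(g)}
\]
has numerator in $I^N\Ah$, so $w(\varphi)\geq N-2\gamma$ on $\cV(v_0)$. By the binomial theorem, $g\sigma(g)\varphi^k\in\Ah$ for all $k$. Proposition~\ref{transfer}, applied with $\rho=1$ and with $g\sigma(g)$ in place of $g$, gives
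\begin{equation}\label{galois}
w(\sigma(u)-u)\geq\lambda\quad\text{for all $g\sigma(g)$-finite }w\in\cV(v).
\end{equation}

Now write $w_2=w_1\circ\sigma$ with $\sigma\in G_{L'}$. Then $w_1$ is $g\sigma(g)$-finite and $w_2(u-t)=w_1(\sigma(u)-t)$. The conclusion follows from (\ref{galois}).
\end{proof}

\section{Approximation and Normality}\label{S4}

\subsection{The Roots Nearest to $u$}\label{nearest}
Fix $B,g,u,F,d,n$ as in Main Theorem~\ref{MT2}, and put
\[
M=rn,\qquad N=2d^2M,\qquad F=\prod_{i=1}^d(X-t_i)\ \text{ with }t_i\in A.
\]
Let $w$ be a $g$-finite admissible valuation of $\Kb$. It is nonnegative on $B$, because $w(g)+k\,w(b)\geq0$ for all $b\in B$ and all $k$. Hence $\sum_iw(u-t_i)\geq N>dM$, and the set
\[
J(w)=\{i\mid w(u-t_i)>M\}
\]
is nonempty. Since $w(u-t_i)=w(gu-gt_i)-w(g)$, formula (\ref{trunc}) shows that $J$ is locally constant on the $g$-finite part of each $\cV(v)$.

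Fix a level $L$ containing the $t_i$, and let $Y$ be the normalized blowup of
\[
I\cdot\prod_{i<j}\big(I^MS_L+(t_i-t_j)S_L\big).
\]
Each factor of this product is invertible on $Y_{L'}$ for every level $L'\supseteq L$.

Let $y$ be a closed point of $Y_{L'}$, let $T$ be its local ring, and write $IT=\pi T$. Define a partition $\cP_y$ of $\{1,\ldots,d\}$ by placing $i$ and $j$ in the same class if $t_i-t_j\in\pi^MT$. The ideal $(\pi^M,t_i-t_j)T$ is principal, so it is generated by one of these two elements. Therefore
\begin{equation}\label{divides}
i,j\text{ lie in different classes}\quad\Longrightarrow\quad \pi^M=(t_i-t_j)z\ \text{ for a nonunit }z\in T.
\end{equation}
This has two consequences. First, $\cP_{y'}=\cP_y$ for any point $y'$ over $y$ at a larger level. Second, if $w$ is $g$-finite and nonnegative on $T$, then $J(w)$ is contained in a single class of $\cP_y$. Indeed, $i,j\in J(w)$ implies $w(t_i-t_j)>M=w(\pi^M)$.

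\begin{lemma}\label{specialize}
Let $y$ be a closed point of $Y_{L'}$, let $E$ be an exceptional component through $y$, and let $v'$ be an admissible valuation of $L'$ with center $y$. Let $C\in\cP_y$. If $J(w)\subseteq C$ for all $g$-finite $w\in\cV(v_E)$, then $J(w')\subseteq C$ for all $g$-finite $w'\in\cV(v')$.
\end{lemma}

\begin{proof}
We may assume that $C\neq\{1,\ldots,d\}$, so $d\geq2$. Let $T$ and $\pi$ be as above, and put
\[
F_1=\prod_{i\in C}(X-t_i),\qquad F_2=\prod_{j\notin C}(X-t_j),\qquad \rho=\prod_{i\in C,\ j\notin C}(t_i-t_j).
\]
The element $\rho$ is the resultant of $F_1$ and $F_2$, so $\rho=Q_1F_1+Q_2F_2$ for some $Q_1,Q_2\in T[X]$. By (\ref{divides}), $\rho\neq0$ and $\rho^2$ divides $\pi^{d^2M}$ in $T$. Define
\[
\varphi=\frac{Q_1(u)F_1(u)}{\rho},\qquad\text{so that}\qquad 1-\varphi=\frac{Q_2(u)F_2(u)}{\rho}.
\]
Since $F(u)\in\pi^NT[B]$, we have
\[
\varphi(1-\varphi)=\frac{Q_1(u)Q_2(u)F(u)}{\rho^2}\in T[B].
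\]
Thus every power of $\varphi$ belongs to $T[B]+T[B]\varphi$. As $\rho\varphi\in T[B]$ and $gB\subseteq\Ah$, it follows that $\rho g\varphi^k\in T[\Ah]$ for all $k\geq1$.

Let $w$ be $g$-finite and nonnegative on $T$. If $J(w)\subseteq C$, then $w(F_2(u))\leq dM$, and so $w(F_1(u))\geq N-dM$. Hence
\[
w(\varphi)\geq N-dM-\tfrac12d^2M\geq1.
\]
If $J(w)\not\subseteq C$, then $J(w)$ is disjoint from $C$. The same computation then gives $w(1-\varphi)\geq1$, and so $w(\varphi)=0$.

By hypothesis, $w(\varphi)\geq1$ for all $g$-finite $w\in\cV(v_E)$. Proposition~\ref{transfer} gives $w'(\varphi)>0$ for all $g$-finite $w'\in\cV(v')$. Therefore $J(w')\subseteq C$.
\end{proof}

\subsection{Patching the Roots}

\begin{theorem}[Main Theorem~\ref{MT2}]\label{approximation}
In the setting of Subsection~\ref{nearest}, there exists $a\in A$ such that $w(u-a)\geq n$ for all $g$-finite $w\in\cR$.
\end{theorem}

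\begin{proof}
Consider the pairs $(E,\cP)$, where $E$ is an exceptional component of $Y$ and $\cP=\cP_y$ for some closed point $y\in E$. There are finitely many such pairs. For each pair choose one such point $y$ and a divisorial valuation $v_y$ of $L$ with center $y$. Each $v_y$ is positive on $\fm$.

Apply Proposition~\ref{continuity} with $\lambda=M+1$ to every $v_y$, and let $L'$ be the compositum of the resulting levels. Then
\begin{equation}\label{constant}
\begin{gathered}
J\text{ is constant on the $g$-finite part of }\cV(v'),\\
\text{for every extension $v'$ to $L'$ of one of the }v_y.
\end{gathered}
\end{equation}
Write $Y'=Y_{L'}$.

\begin{claim}\label{claim one}
Let $E'$ be an exceptional component of $Y'$ and $z\in E'$ a closed point. There is a class $C\in\cP_z$ with $J(w)\subseteq C$ for all $g$-finite $w\in\cV(v_{E'})$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $E$ be the image of $E'$ in $Y$ and $\cP=\cP_z$. Then $(E,\cP)$ is one of our pairs. Let $y\in E$ be the point chosen for it. Choose $y'\in E'$ over $y$ and an extension $v'$ of $v_y$ with center $y'$. The $g$-finite part of $\cV(v')$ is nonempty by Theorem~\ref{identity}. By (\ref{constant}), there is a class $C\in\cP$ that contains $J(w')$ for all $w'$ in it.

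Let $w\in\cV(v_{E'})$ be $g$-finite, and let $C_1\in\cP$ be the class containing $J(w)$. Since $J$ is locally constant, there is a level $L''\supseteq L'$ such that every valuation agreeing with $w$ on $L''$ is $g$-finite and has the same set $J(w)$. The restriction of $w$ to $L''$ is $v_{E''}$ for an exceptional component $E''$ of $Y_{L''}$ mapping onto $E'$.

Choose $y''\in E''$ over $y'$ and an extension $v''$ of $v'$ to $L''$ with center $y''$. Then $\cP_{y''}=\cP$. By Lemma~\ref{specialize}, $J(w'')\subseteq C_1$ for all $g$-finite $w''\in\cV(v'')$. Such a $w''$ exists by Theorem~\ref{identity}, and it belongs to $\cV(v')$. Therefore $C_1=C$.
\end{proof}

\begin{claim}\label{claim two}
For each closed point $z\in Y'$ there is an index $i(z)$ such that
\[
w(u-t_{i(z)})\geq M
\]
for every exceptional component $E'$ through $z$ and every $g$-finite $w\in\cV(v_{E'})$.
\end{claim}

\begin{proof}[Proof of Claim]
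Claim~\ref{claim one} attaches a class $C_{E'}\in\cP_z$ to each exceptional component $E'$ through $z$. Choose a divisorial valuation $v'$ of $L'$ with center $z$ and a $g$-finite $w'\in\cV(v')$. By Lemma~\ref{specialize}, every $C_{E'}$ contains the nonempty set $J(w')$. Hence these classes coincide. Let $i(z)$ be any element of their common value.

If $w\in\cV(v_{E'})$ is $g$-finite and $j\in J(w)$, then $w(u-t_j)>M$. Moreover $w(t_j-t_{i(z)})\geq M$, because $j$ and $i(z)$ lie in the same class of $\cP_z$. The claim follows.
\end{proof}

For a closed point $z\in Y'$, let $U_z$ be the complement in $Y'$ of the exceptional components that do not contain $z$. These open sets cover $Y'$. Suppose that an exceptional component $E'$ meets $U_z\cap U_{z'}$, so that it contains both $z$ and $z'$. Evaluating Claim~\ref{claim two} at one $g$-finite element of $\cV(v_{E'})$ gives
\[
v_{E'}(t_{i(z)}-t_{i(z')})\geq M.
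\]
Since $Y'$ is normal and $I\cO_{Y'}$ is invertible, $t_{i(z)}-t_{i(z')}$ is a section of $I^M\cO_{Y'}$ over $U_z\cap U_{z'}$. The elements $t_{i(z)}$ therefore patch to a section
\[
s\in H^0(Y',\cO_{Y'}/I^{rn}\cO_{Y'}).
\]

Let $a\in A$ represent the class $\tau(s)$ of Lemma~\ref{lifting}. Then $a-t_{i(z)}$ is a section of $I^n\cO_{Y^+}$ over the preimage of $U_z$. If $w\in\cR$ is $g$-finite, then $w\in\cV(v_{E'})$ for an exceptional component $E'$ of $Y'$. Choose a closed point $z\in E'$. Then $w(a-t_{i(z)})\geq n$, and $w(u-t_{i(z)})\geq M\geq n$ by Claim~\ref{claim two}. Therefore $w(u-a)\geq n$.
\end{proof}

\begin{corollary}[Main Theorem~\ref{MT1}]\label{normal}
The ring $\Ah$ is a normal domain.
\end{corollary}

\begin{proof}
The ring $\Ah$ is a domain by Corollary~\ref{domain}. Let $u\in\Omega$ be a root of a monic polynomial $F_0\in\Ah[X]$ of degree $d$. The ring $B=\Ah[u]$ is a finitely generated $\Ah$-module, so $gB\subseteq\Ah$ for some $0\neq g\in\Ah$. For each $n$, choose a monic $F\in A[X]$ of degree $d$ congruent to $F_0$ modulo $I^{2d^2rn}$. Then $F(u)\in I^{2d^2rn}B$, and Theorem~\ref{approximation} provides $a^{(n)}\in A$ with
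\[
w(u-a^{(n)})\geq n\quad\text{for all $g$-finite }w\in\cR.
\]

If $m,m'\geq rn$, then $w(a^{(m)}-a^{(m')})\geq rn$ for all $g$-finite $w\in\cR$. By Theorem~\ref{identity} and local constancy, the same holds for all $w\in\cR$. The valuative criterion and Corollary~\ref{BS} give $a^{(m)}-a^{(m')}\in I^nA$. Thus the sequence $a^{(m)}$ converges to some $a\in\Ah$.

The element $gu-ga\in\Ah$ has infinite value at every $g$-finite $w\in\cR$, and these valuations are dense in $\cR$. By Theorem~\ref{identity}, $gu-ga=0$. Hence $u=a\in\Ah$.
\end{proof}

\section{Perfectoid Completions and Their Tilts}\label{S5}

In this section $R$ has mixed characteristic and $\Ah$ is the $p$-adic completion of $A=R^+$.

\subsection{The Tilt of $\widehat{R^+}$}
We recall standard facts from \cite[Section~3]{BMS}. The tilt $\Lambda=\Ah^\flat$ is a perfect ring of characteristic $p$, and as a multiplicative monoid it is $\varprojlim_{x\mapsto x^p}\Ah$. Let $z\mapsto z^\sharp$ be the projection to the first term. Fontaine's map $\theta:W(\Lambda)\to\Ah$ is a surjective ring homomorphism with $\theta([z])=z^\sharp$.

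If $\pi\in A$ is a root of $p$, then $\pi=(\pi^\flat)^\sharp$ for some $\pi^\flat\in\Lambda$. The ring $\Lambda$ is $\pi^\flat$-adically complete, and $\sharp$ induces an isomorphism $\Lambda/\pi^\flat\Lambda\cong\Ah/\pi\Ah$. Since $\Ah$ is a domain, so is $\Lambda$, and $z^\sharp=0$ only if $z=0$.

\begin{theorem}\label{tilt}
The domain $\Lambda$ is normal.
\end{theorem}

\begin{proof}
Let $u\in\Frac(\Lambda)$ be a root of a monic polynomial of degree $d$ over $\Lambda$, and choose $0\neq g\in\Lambda$ with $g\Lambda[u]\subseteq\Lambda$. Put $u_e=u^{1/p^e}$, and let $\Lambda'=\Lambda[u_0,u_1,\ldots]$, a perfect ring. If $z\in\Lambda'$, then $(gz)^{p^e}\in\Lambda$ for large $e$, and so $gz\in\Lambda$. It follows that $[g]W(\Lambda')\subseteq W(\Lambda)$. Therefore $\theta$ extends to a ring homomorphism
\[
\theta:W(\Lambda')\to\Ah[1/g^\sharp],\qquad \theta(\xi)=\theta([g]\xi)/g^\sharp.
\]
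Its image $B$ contains $\Ah$ and satisfies $g^\sharp B\subseteq\Ah$. For $z\in\Lambda'$ put $z^\sharp=\theta([z])$. The map $\sharp:\Lambda'\to B$ is multiplicative, and it is additive modulo $pB$.

Choose $\pi\in A$ with $\pi^{2d^2}=p$. We replace $R$ by the normalization of $R[\pi]$ and take $I=(\pi)$, which does not change $\Ah$. In the rest of the proof, $w$ ranges over the $g^\sharp$-finite elements of $\cR$. Thus $w(\pi)=1$ and $w\geq0$ on $B$.

Define $w^\flat(z)=w(z^\sharp)$ for $z\in\Lambda'$. Additivity modulo $p$, applied to $p^e$th roots, gives
\[
w^\flat(z\pm z')\geq\min\{w^\flat(z),w^\flat(z'),p^ew(p)\}
\]
for every $e$. Hence $w^\flat$ is a semivaluation on $\Lambda'$.

Each $u_e$ is a root of a monic polynomial of degree $d$ over $\Lambda$. Applying $\sharp$ and approximating the coefficients modulo $p$, we find a monic $F\in A[X]$ of degree $d$ with
\[
F(u_e^\sharp)\in pB=I^{2d^2}B.
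\]
Theorem~\ref{approximation}, with $r=n=1$, provides $a_e\in A$ such that $w(u_e^\sharp-a_e)\geq1$ for all $w$. Choose $b_e\in\Lambda$ with $b_e^\sharp\equiv a_e$ modulo $\pi\Ah$. Then $w^\flat(u_e-b_e)\geq1$ for all $w$.

The element
\[
b_{e+1}^p-b_e=(u_e-b_e)-(u_{e+1}-b_{e+1})^p
\]
belongs to $\Lambda$ and has $w^\flat$-value at least $1$ for all $w$. By Theorem~\ref{identity} and (\ref{trunc}), its image under $\sharp$ has value at least $1$ on all of $\cR$. By the valuative criterion and Corollary~\ref{BS}, that image belongs to $\pi\Ah$. Therefore $b_{e+1}^p-b_e\in\pi^\flat\Lambda$.

Consequently, the sequence $b_e^{p^e}$ converges to some $b\in\Lambda$, with $b-b_e^{p^e}\in(\pi^\flat)^{p^e}\Lambda$. We also have $w^\flat(u-b_e^{p^e})\geq p^e$. Hence $w^\flat(u-b)=\infty$ for all $w$. Theorem~\ref{identity} gives $(gu-gb)^\sharp=0$, and so $u=b\in\Lambda$.
\end{proof}

\subsection{Descent to Normal Subrings}
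Call a $p$-adically complete valuation ring of rank at most one a \emph{test ring}. A map $P\to P'$ of $p$-adically complete rings is an \emph{arc cover} if every map from $P$ to a test ring extends to $P'$ after an extension of test rings.

Bhatt and Scholze prove that perfectoid rings satisfy descent for arc covers, \cite[Proposition~8.10]{BS}. Equality of sections can be checked on an arc cover by a product of test rings, so their theorem has the following consequence.

\begin{theorem}[{\cite[Section~8]{BS}}]\label{arc}
Let $P\to P'$ be an arc cover of perfectoid rings and $u\in P'$. Suppose that $\alpha(u)=\beta(u)$ whenever $\alpha,\beta:P'\to V$ are maps to a test ring that agree on $P$. Then $u$ lies in the image of $P$.
\end{theorem}

\begin{corollary}[Main Theorem~\ref{MT3}]
Let $R\subseteq A_0\subseteq A$ be a normal domain whose $p$-adic completion $P$ is perfectoid. Then $P$ and $P^\flat$ are normal domains.
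\end{corollary}

\begin{proof}
Normality of $A_0$ gives $p^nA\cap A_0=p^nA_0$, and so $P\subseteq\Ah$. The extension $A_0\subseteq A$ is integral. Hence a map from $A_0$ to a test ring $V$ extends to a map from $A$ to a valuation ring of an algebraic closure of $\Frac(V)$ that dominates $V$. Completing shows that $P\to\Ah$ is an arc cover.

Let $H=\Aut(\Kb/\Frac(A_0))$. Since $A_0$ is normal, $A_0=A^H$. Two maps from $A$ to a field that agree on $A_0$ therefore differ by an element of $H$. If $\alpha,\beta:\Ah\to V$ are maps to a test ring that agree on $P$, then $\beta=\alpha\circ\sigma$ on $A$ for some $\sigma\in H$, and the equality extends to $\Ah$ by continuity. Theorem~\ref{arc} now gives $\Ah^H=P$. Taking the inverse limit along $x\mapsto x^p$ gives $(\Ah^\flat)^H=P^\flat$.

The ring of invariants of a group acting on a normal domain is a normal domain. The result follows from Corollary~\ref{normal} and Theorem~\ref{tilt}.
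\end{proof}

\end{document}
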